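\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Dispersion for the NLS with Raman scattering]
{Large data dispersion for the 1d nonlinear Schr\"odinger equation with Raman scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation on the line with a delayed Raman response. We prove that every $L^2$ solution disperses: the time averages of its $L^4$ norm tend to zero, uniformly on bounded sets of data, and at an explicit rate for the usual response functions. The data may be large, the cubic term may be focusing, and the Raman term may be arbitrarily weak. In particular, Raman solitons evaporate. We also treat the local model with Raman term $\gamma\,\partial_x(|u|^2)u$ when $|\gamma|$ times the mass is small. The proof uses a modified momentum whose weight is the reciprocal of the cumulative mass.
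\end{abstract}

\maketitle

\section{Introduction}

\subsection{NLS with Raman scattering}
This paper is about the long time behavior of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu+\partial_x^2u+\big(a|u|^2+R*|u|^2\big)u=0,\qquad u(0)=u_0,
\end{equation}
where $x\in\R$, $a\in\R$, and $R\in L^1(\R)$ is real valued and satisfies
\begin{equation}\label{gain}
\Im\widehat R(\xi)\neq0\qquad\text{for every }\xi\neq0 .
\end{equation}
Since $\Im \widehat R$ is odd and continuous, $\xi\Im\widehat R(\xi)$ then has a fixed sign.

Equation \eqref{NLS} is the standard description of the Kerr and Raman effects on a short pulse in an optical fibre \cite{Agr,BW}. There $t$ is the distance along the fibre, $x$ is the retarded time, and $\Im\widehat R$ is the Raman gain. Condition \eqref{gain} holds for every nonzero multiple of the Blow--Wood response $e^{-x/\tau_2}\sin(x/\tau_1)\mathbf 1_{x>0}$ or of the Debye response $e^{-x/\tau}\mathbf 1_{x>0}$. For pulses much longer than the response time, a Taylor expansion leads, with a new value of $a$, to the local model
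\begin{equation}\label{local}
i\partial_tu+\partial_x^2u+a|u|^2u+\gamma\,\partial_x(|u|^2)\,u=0,\qquad \gamma\in\R\setminus\{0\}.
\end{equation}

Both equations conserve the mass $\|u\|_{L^2}^2$, but the energy and the momentum of the cubic NLS are no longer conserved. For \eqref{NLS} one has, formally,
\begin{equation}\label{shift}
\frac{\dd}{\dd t}\int_\R\Im(\bar u\,\partial_xu)\,dx
=-\frac1{2\pi}\int_\R\xi\Im\widehat R(\xi)\,\big|\widehat{|u|^2}(\xi)\big|^2d\xi .
\end{equation}
A localized pulse thus exerts a force on itself. This is the soliton self-frequency shift, observed by Mitschke and Mollenauer \cite{MM} and explained by Gordon \cite{Gor}. To first order in the Raman term, a soliton keeps its shape and moves with constant acceleration.

The question is whether this can go on forever. Uniformly accelerating profiles have been studied by symmetry reduction, formal asymptotics and numerics \cite{GB,AKL,Fac,GS}. They come with a very small Airy tail, which is not square integrable, and this suggests that a Raman soliton slowly loses mass. Such an analysis does not exclude breathing pulses, bound states of several pulses, or other recurrent motions. Steady pulses are found when gain and loss are added to the model, see for instance \cite{GM}.

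The rigorous theory, as far as we know, does not reach this question. The local model is locally well-posed in regular Sobolev spaces on the line \cite{HO}, whereas Kishimoto and Tsutsumi \cite{KT} showed that it is ill-posed on the torus. The classical long time results for cubic equations, such as \cite{KaT,HN}, concern small and localized data, a regime without solitons. Ifrim and Tataru \cite{IT1} removed the localization for small data and a large class of defocusing cubic equations; see also the recent work \cite{IMT}. In the focusing case their estimates hold on long but finite intervals \cite{IT2}, and solitons are the obstruction.

We show here that under \eqref{gain} no coherent structure survives, whatever the data.

\subsection{Set-up and the main results}
For $u_0\in L^2(\R)$, equation \eqref{NLS} has a unique global solution in $\mathcal C(\R;L^2)\cap L^4_{\rm loc}(\R;L^\infty)$, see Lemma~\ref{lem:gwp}. Our main result is the following.

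\begin{theorem}\label{main}
Let $a\in\R$, let $R\in L^1(\R)$ be real valued and satisfy \eqref{gain}, and let $M>0$.

\smallskip\noindent
\textup{(i)} There is a function $\omega$, depending only on $a,R,M$, with $\omega(T)\to0$ as $T\to\infty$, such that every solution of \eqref{NLS} with $\|u_0\|_{L^2}^2\le M$ satisfies
\begin{equation}\label{decay}
\sup_{t_0\in\R}\ \frac1T\int_{t_0}^{t_0+T}\|u(t)\|_{L^4}^4\,dt\le\omega(T),\qquad T\ge16.
\end{equation}
If $\liminf_{\xi\to0}|\Im\widehat R(\xi)/\xi|>0$, as for the Blow--Wood and Debye responses, one can take $\omega(T)=C(\log\log T)^{-1/2}$.

\smallskip\noindent
\textup{(ii)} If $u_0\in H^1(\R)$, then
\[
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{L^\infty}^4\,dt=0,
\qquad
\|\partial_xu(T)\|_{L^2}\le\frac{C\,T}{(\log\log T)^{1/2}}\quad(T\ge16),
\]
where $C$ depends on $a,R,u_0$.
\end{theorem}

For the local model the Raman term is mass-critical, and its strength is measured by $|\gamma|\|u_0\|_{L^2}^2$. For a soliton this number is of the order of the ratio of the response time to the pulse width, which is the small parameter in the derivation of \eqref{local}.

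\begin{theorem}\label{mainlocal}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $a\in\R$, $\gamma\in\R\setminus\{0\}$ and $u_0\in H^1(\R)$ with $|\gamma|\|u_0\|_{L^2}^2\le\varepsilon_0$. Then \eqref{local} has a unique solution $u\in\mathcal C([0,\infty);H^1)$ with $u(0)=u_0$, and
\[
\|\partial_xu(T)\|_{L^2}+\int_0^T\Big(\big\|\partial_x|u(t)|^2\big\|_{L^2}^2+\|u(t)\|_{L^\infty}^6\Big)dt
\le\frac{C\,T}{(\log\log T)^{1/2}}
\]
for $T\ge16$, where $C$ depends on $a,\gamma,u_0$.
\end{theorem}

Since $a$ is unrestricted, Theorem~\ref{mainlocal} applies to any $H^1$ datum of the focusing cubic NLS, with any number of solitons, for all small $\gamma\ne0$.

Both theorems come from a property of the linear equation $i\partial_tv+\partial_x^2v+Vv=0$: a potential which is bounded in $H^1$ on average cannot keep accelerating a wave. Set $\tau=c+\int_{-\infty}^x|v|^2$ with $c>0$. We shall see that
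\begin{equation}\label{key}
\frac{\dd}{\dd t}\int_\R\frac{2\Im(\bar v\,\partial_xv)}{\tau}\,dx
=\frac12\|V\|_{L^2}^2-\frac12\|V+2\partial_x^2\log\tau\|_{L^2}^2 .
\end{equation}
If $v$ moves as a whole, the integral on the left is close to its velocity times $\log(1+\|v\|_{L^2}^2/c)$. The upper bound $\frac12\|V\|_{L^2}^2$ does not depend on $c$, so for small $c$ the acceleration must be small. A general solution has pieces with different velocities. We separate them with frequency windows and choose the width of the windows by the pigeonhole principle.

With the weight $\tau$ in place of $1/\tau$, the functional in \eqref{key} is essentially the one-dimensional interaction Morawetz functional of \cite{PV,CGT}. Frequency localized versions of the latter are central in \cite{IT1}, and averaging Morawetz inequalities over many scales is a device used in \cite{CKSTT}. The potential $V+2\partial_x^2\log\tau$ is the one given by the double commutation method of spectral theory \cite{GT}. For Theorem~\ref{mainlocal} we first remove the derivative from the nonlinearity by the exponential transform that linearizes the Eckhaus equation \cite{Kun,CD}.

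\medskip
A few remarks are in order.

\begin{remark}
By \eqref{decay}, for any $\ell,\eta>0$ the set of times at which some interval of length $\ell$ carries mass at least $\eta$ has density zero. Hence \eqref{NLS} has no solitary waves, breathers or bound states of finite mass, along any trajectory. Part (ii) shows that the frequency shift is $o(t)$, so Gordon's linear law eventually fails for every $H^1$ pulse. The solitons of the case $R=0$, $a>0$ show that \eqref{gain} cannot be dropped.
\end{remark}

\begin{remark}
We prove decay of time averages, and not decay along every sequence of times. We also do not claim that the rate is optimal. The exponentially small tails of the formal theory suggest a negative power of $\log T$.
\end{remark}

\begin{remark}
Proposition~\ref{prop:growth} shows that for every real $V\in L^\infty(\R_+;H^1)$, the $H^1$ solutions of the linear equation satisfy $\|v(t)\|_{H^1}\lesssim t(\log\log t)^{-1/2}$ for large $t$. A classical particle, in contrast, can be carried forever by a uniformly accelerating well.
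\end{remark}

\subsection{Notations}
We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, $D=-i\partial_x$, and $\Delta_yf=f(\cdot+y)-f$. The norm of $L^p(\R)$ is $\|\cdot\|_p$, and integrals without a domain are over $\R$. The letter $L$ stands for a dyadic number $L\geq1$, and $I$ for a compact time interval of length at most one. We write $X\lesssim Y$ for $X\le CY$. Constants are absolute unless their dependence is specified.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects dispersive estimates and facts about frequency windows. In Section~\ref{sec:mod} we introduce the modified momenta. Section~\ref{sec:lin} contains the estimates for the linear equation, and Section~\ref{sec:nonlin} the a-priori bounds on the density of solutions to \eqref{NLS}. The two theorems are proved in Section~\ref{sec:proof}.

\section{Functional spaces and preliminary facts}\label{sec:prelim}

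\subsection{Dispersive estimates}
We shall use the elementary inequalities
\begin{equation}\label{GN}
\|f\|_\infty^2\le\|f\|_2\|\partial_xf\|_2,\qquad
\|f\|_\infty^{3/2}\le\|f\|_1^{1/2}\|\partial_xf\|_2 .
\end{equation}
Let $S(I)$ be the space of $f\in\mathcal C(I;L^2)$ with finite norm
\[
\|f\|_{S(I)}=\|f\|_{L^\infty(I;L^2)}+\|(i\partial_t+\partial_x^2)f\|_{L^1(I;L^2)} .
\]

\begin{lemma}
For $f,g\in S(I)$ we have
\begin{align}
\|f\|_{L^4(I;L^\infty)}+\|f\|_{L^4(I\times\R)}&\lesssim\|f\|_{S(I)},\label{str}\\
\big\||D|^{1/2}(f\bar g)\big\|_{L^2(I\times\R)}&\lesssim\|f\|_{S(I)}\|g\|_{S(I)}.\label{bil}
\end{align}
\end{lemma}

\begin{proof}
The $L^4(I;L^\infty)$ bound is a Strichartz estimate \cite{Caz}. It implies the $L^4(I\times\R)$ bound because $|I|\le1$. For free solutions, \eqref{bil} is the identity of Ozawa and Tsutsumi \cite{OT}, which follows from Plancherel's theorem and the change of variables $(\eta,\eta')\mapsto(\eta-\eta',\eta^2-\eta'^2)$. The general case follows from Duhamel's formula and Minkowski's inequality.
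\end{proof}

\begin{lemma}\label{lem:gwp}
Let $R\in L^1$ be real valued and $\|u_0\|_2^2\le M$. Then \eqref{NLS} has a unique solution in $\mathcal C(\R;L^2)\cap L^4_{\rm loc}(\R;L^\infty)$. Its mass is conserved, and with $V=a|u|^2+R*|u|^2$ we have, for every $I$,
\begin{equation}\label{unit}
\|u\|_{S(I)}+\|V\|_{L^1(I;L^\infty)}\le C(a,R,M).
\end{equation}
If $u_0\in H^1$, then $u\in\mathcal C(\R;H^1)$.
\end{lemma}

\begin{proof}
Convolution with $R$ is bounded on every $L^p$ and commutes with $\partial_x$. In particular $\|Vu\|_{L^1(I;L^2)}\le C|I|^{1/2}\|u\|_{L^4(I;L^\infty)}^2\|u\|_{L^\infty(I;L^2)}$, and similarly for differences and derivatives. The usual contraction argument for the cubic NLS \cite{Tsu,Caz} therefore applies on intervals whose length depends only on $a,R,M$. It can be iterated, since $V$ is real and so the mass is conserved.
\end{proof}

\subsection{Some properties of the frequency localization}
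Fix an even function $\varphi\in C_c^\infty((-1,1))$ with $\varphi\ge0$ and $\int\varphi^2=1$, and let $K$ be its inverse Fourier transform. We set
\[
P_\xi=\varphi\Big(\frac{D-\xi}{L}\Big),\qquad d\mu=\frac{d\xi}L,\qquad\Phi_L(z)=2\pi LK(Lz)^2 .
\]
The dependence of $P_\xi$ and $\mu$ on $L$ is left implicit. The function $\Phi_L$ is an even Schwartz probability density, and $\widehat{\Phi_L}(\eta)=(\varphi*\varphi)(\eta/L)\ge0$. To a function $v$ we associate
\[
p_0(v)=|v|^2,\qquad p_1(v)=\Im(\bar v\,\partial_xv).
\]

\begin{lemma}
Let $k\in\{0,1\}$, $v\in H^k$ and $V\in L^\infty$. Then
\begin{align}
\int\xi^k|P_\xi v|^2\,d\mu&=\Phi_L*p_k(v),\label{win1}\\
\Big(\int\xi^{2k}\|P_\xi v\|_2^2\,d\mu\Big)^{1/2}&\le\|\partial_x^kv\|_2+kL\|v\|_2,\label{win2}\\
\int\big\|[V,P_\xi]v\big\|_2^2\,d\mu&=\int\Phi_L(z)\,\|(\Delta_zV)v\|_2^2\,dz.\label{win3}
\end{align}
\end{lemma}

\begin{proof}
For fixed $x$, the function $\xi\mapsto P_\xi v(x)$ is the Fourier transform of $z\mapsto LK(Lz)v(x+z)$. Likewise, $\xi\mapsto[V,P_\xi]v(x)$ is the Fourier transform of $z\mapsto LK(Lz)(V(x)-V(x+z))v(x+z)$. As $K$ is real and even, Plancherel's theorem gives \eqref{win1} and \eqref{win3}. For \eqref{win2}, use Plancherel's theorem in $x$ and the bound $|\xi|\le|\eta|+L$ on the support of $\varphi((\eta-\xi)/L)$.
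\end{proof}

For $h\in H^1$ and a parameter $\delta\in(0,1]$ we define
\[
m(h)=\|h\|_2^2,\qquad\sigma(h)=\inf_{\eta\in\R}\|(D-\eta)h\|_2,\qquad\alpha(h)=\frac{m(h)}{m(h)+\delta}.
\]
Clearly $\sigma(P_\xi v)^2\le L^2m(P_\xi v)$. The next lemma says that, for most $L$, the windows which carry a significant mass do much better.

\begin{lemma}\label{lem:spread}
Let $k\in\{0,1\}$, $v\in H^k$ and $T\ge1$. Then
\[
\sum_{L\le T}\frac1{L^2}\int\Big(\frac\xi T\Big)^{2k}\alpha(P_\xi v)^2\sigma(P_\xi v)^2\,d\mu
\lesssim\frac1\delta\,\|v\|_2^2\Big(\|v\|_2^2+T^{-2k}\|\partial_x^kv\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
Let $d\nu=(2\pi)^{-1}|\widehat v(\eta)|^2d\eta$ and $h=P_\xi v$. The two-point formula for a variance reads
\[
2m(h)\sigma(h)^2=\iint(\eta-\eta')^2\varphi\Big(\frac{\eta-\xi}L\Big)^2\varphi\Big(\frac{\eta'-\xi}L\Big)^2d\nu(\eta)\,d\nu(\eta').
\]
Moreover $\alpha(h)^2\le m(h)/\delta$. Hence the term of index $L$ is at most
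\[
\frac C\delta\iint\Big(1+\frac{|\eta|}T\Big)^{2k}\frac{(\eta-\eta')^2}{L^2}\mathbf 1_{|\eta-\eta'|\le2L}\,d\nu(\eta)\,d\nu(\eta').
\]
It remains to sum a geometric series in $L$.
\end{proof}

\section{Modified momenta}\label{sec:mod}

For $h\in H^1$ and $c>0$ we put
\[
n=|h|^2,\qquad j=2\Im(\bar h\,\partial_xh),\qquad\tau=c+\int_{-\infty}^xn,\qquad Y=\frac n\tau,
\]
and we define $\J_c(h)=\int j/\tau\,dx$. This is a $C^1$ function of $(c,h)\in(0,\infty)\times H^1$. After one integration by parts, its real differential in $h$ is
\begin{equation}\label{dJ}
d\J_c(h)f=\int\Big(\frac{4\Im(\bar f\,\partial_xh)}\tau+\frac{2n\Im(\bar hf)}{\tau^2}-\frac{2j}{\tau^2}\int_{-\infty}^x\Re(\bar hf)\Big)dx .
\end{equation}
We use this formula to define $d\J_c(h)f$ for all $f\in L^2$. With $m=m(h)$, it follows from \eqref{GN} that
\begin{equation}\label{Jbounds}
\begin{split}
c\,|\J_c(h)|+c^2|\partial_c\J_c(h)|&\lesssim m^{1/2}\|\partial_xh\|_2,\\
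|d\J_c(h)f|&\lesssim(c^{-1}+mc^{-2})\|\partial_xh\|_2\|f\|_2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:id}
For $h\in H^3$ and real $V\in L^2$ we have
\[
d\J_c(h)\big(i\partial_x^2h+iVh\big)=-2\int(\partial_xY)^2dx-2\int V\partial_xY\,dx\le\frac12\|V\|_2^2 .
\]
\end{lemma}

\begin{proof}
Note that $\partial_x\tau=n$ and $\partial_xY=\partial_xn/\tau-n^2/\tau^2$. For $f=iVh$, formula \eqref{dJ} gives $-2\int V\partial_xY$ directly.

In the direction $f=i\partial_x^2h$, the variations of $\tau$ and $j$ are $-j$ and $-\partial_x(4|\partial_xh|^2-\partial_x^2n)$. Since $4n|\partial_xh|^2=j^2+(\partial_xn)^2$, we get
\[
d\J_c(h)f=\int\frac{j^2-4n|\partial_xh|^2+n\partial_x^2n}{\tau^2}\,dx=\int\frac{n\partial_x^2n-(\partial_xn)^2}{\tau^2}\,dx .
\]
An integration by parts shows that $\int n^2\partial_xn/\tau^3=\int n^4/\tau^4$. Therefore
\[
d\J_c(h)f=-2\int\Big(\frac{(\partial_xn)^2}{\tau^2}-\frac{n^4}{\tau^4}\Big)dx=-2\int(\partial_xY)^2dx .
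\]
The inequality is obtained by completing the square.
\end{proof}

We deduce the integrated form of \eqref{key}.

\begin{corollary}\label{cor:id}
Let $V\in L^1([0,T];L^2\cap L^\infty)$ be real, and let $v\in\mathcal C([0,T];H^1)$ solve
\begin{equation}\label{LS}
i\partial_tv+\partial_x^2v+Vv=0 .
\end{equation}
Then, with $Y$ associated to $v(t)$,
\[
2\int_0^T\!\!\int\big((\partial_xY)^2+V\partial_xY\big)\,dx\,dt=\J_c(v(0))-\J_c(v(T)).
\]
\end{corollary}

\begin{proof}
A mollification of $v$ in $x$ solves \eqref{LS} with a right hand side that tends to zero in $L^1([0,T];L^2)$, and it converges to $v$ in $\mathcal C([0,T];H^1)$. We apply Lemma~\ref{lem:id} and pass to the limit using \eqref{Jbounds}.
\end{proof}

The next estimate bounds the force exerted by the potential on a single frequency window.

\begin{prop}\label{prop:one}
Let $\kappa,\delta\in(0,1]$ and $\lambda=\log(1+1/\kappa)$. Let $V\in L^2([0,T]\times\R)$ be real. Suppose that $h\in W^{1,1}([0,T];L^2)$ has its Fourier support in a fixed interval of length $2L$ and solves
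\[
i\partial_th+\partial_x^2h+Vh=e,\qquad e\in L^1([0,T];L^2).
\]
Then
\begin{multline*}
\Big|\int_0^T\alpha(h)\int V\partial_x|h|^2\,dx\,dt\Big|\le\frac1{4\lambda}\int_0^Tm(h)\|V\|_2^2\,dt\\
+\frac C{\kappa^2}\Big(L\,m(h(0))+L\,m(h(T))+\int_0^T\alpha(h)\sigma(h)\|e\|_2\,dt\Big).
\end{multline*}
\end{prop}

\begin{proof}
For $h\ne0$ and $m=m(h)$ we introduce the modified momentum
\[
\A(h)=\int j\,dx-\frac m\lambda\,\J_{\kappa m}(h).
\]
Multiplying $h$ by $e^{i\eta x}$ adds $2\eta n$ to $j$. When $c=\kappa m$ we have $\int n/\tau=\lambda$, so $\A$ is unchanged by this operation. We also have $\lambda\ge\log2$ and $|dm(h)f|\le2m^{1/2}\|f\|_2$. Applying \eqref{Jbounds} to $e^{-i\eta x}h$ and minimizing in $\eta$, we obtain
\begin{equation}\label{Abounds}
|\A(h)|\lesssim\kappa^{-1}m^{1/2}\sigma(h),\qquad|d\A(h)f|\lesssim\kappa^{-2}\sigma(h)\|f\|_2 .
\end{equation}
The mass has zero variation in the direction $i\partial_x^2h+iVh$. Thus Lemma~\ref{lem:id} yields
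\[
d\A(h)\big(i\partial_x^2h+iVh\big)\ge-2\int V\partial_x|h|^2dx-\frac m{2\lambda}\|V\|_2^2 .
\]

On functions with the given Fourier support we have $\sigma(h)\le Lm^{1/2}$. By \eqref{Abounds}, the functional $\alpha\A$, extended by zero at $h=0$, is $C^1$ on this space. Along the solution, $\partial_th=i\partial_x^2h+iVh-ie$, and
\[
\Big|\A(h)\frac{\dd}{\dd t}\alpha(h)\Big|\lesssim\frac{\delta m}{(m+\delta)^2}\,\kappa^{-1}\sigma(h)\|e\|_2\le\kappa^{-1}\alpha(h)\sigma(h)\|e\|_2 .
\]
Consequently, for almost every $t$,
\[
\frac{\dd}{\dd t}\big(\alpha(h)\A(h)\big)\ge-2\alpha(h)\int V\partial_x|h|^2dx-\frac m{2\lambda}\|V\|_2^2-\frac C{\kappa^2}\alpha(h)\sigma(h)\|e\|_2 .
\]
We integrate in time and use $|\A(h)|\lesssim\kappa^{-1}Lm$. This gives one of the two required inequalities. The other one follows by changing $x$ into $-x$ in $h,V,e$, which reverses the sign of $\int V\partial_x|h|^2$ and preserves the right hand side.
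\end{proof}

\section{Linear estimates}\label{sec:lin}

In this section $v$ solves \eqref{LS} with $V=V_1+V_2$. The potentials $V_1,V_2$ are real and belong to $L^2_{\rm loc}([0,\infty);L^2)$, and $V_2(t)\in H^1$ for almost every $t$. We set
\[
\zeta(t)=\|\partial_xV_2(t)\|_2\|v(t)\|_\infty .
\]
Constants may depend on the number $B$ below. For Theorem~\ref{main} only the case $V_2=0$ is needed.

\subsection{Estimate of the mean force}
The left hand side of \eqref{force} is the impulse of the force $\partial_xV_1$ when $k=0$, and a multiple of its work when $k=1$, both at spatial resolution $1/L$.

\begin{prop}\label{prop:force}
Let $k\in\{0,1\}$, $T\ge16$ and $B\ge1$. Assume that for every $I\subset[0,T]$ and every $y\in\R$,
\begin{gather}
\|V\|_{L^1(I;L^\infty)}+\|v\|_{S(I)}+T^{-k}\|\partial_x^kv\|_{S(I)}\le B,\label{H1}\\
\int_0^T\|\Delta_yV_1\|_2^2\,dt\le B\big(|y|+Ty^2\big),\qquad\int_0^T\zeta\,dt\le BT.\label{H2}
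\end{gather}
Then there is a dyadic $L\in[T^{1/4},T^{1/2}]$ such that
\begin{multline}\label{force}
\Big|\int_0^T\!\!\int V_1\,\partial_x\big(\Phi_L*p_k(v)\big)\,dx\,dt\Big|\\
\le CT^k\Big(\frac{\|V\|_{L^2([0,T]\times\R)}^2}{\log\log T}+\frac T{(\log T)^{1/16}}\Big)+\int_0^T\zeta\,\|\partial_x^kv\|_2\,dt .
\end{multline}
\end{prop}

\begin{proof}
We take $\delta=(\log T)^{-1/2}$ and $\kappa=(\log T)^{-1/32}$, so that $\lambda\ge\frac1{32}\log\log T$. For dyadic $L\in[T^{1/4},T^{1/2}]$ we put
\[
h_\xi=P_\xi v,\qquad e_\xi=[V,P_\xi]v,\qquad w_\xi=(\xi/T)^k,
\]
and we write $m_\xi,\sigma_\xi,\alpha_\xi$ for $m(h_\xi),\sigma(h_\xi),\alpha(h_\xi)$. Then $i\partial_th_\xi+\partial_x^2h_\xi+Vh_\xi=e_\xi$. If $t_0\in I$, we have $\|h_\xi\|_{S(I)}\le\|P_\xi v(t_0)\|_2+2\|P_\xi(Vv)\|_{L^1(I;L^2)}$. Hence \eqref{win2}, \eqref{H1} and Minkowski's inequality give
\begin{equation}\label{sumS}
\int(1+w_\xi^2)\|h_\xi\|_{S(I)}^2\,d\mu\lesssim1 .
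\end{equation}
By \eqref{win1}, the integral in \eqref{force} equals $T^k(E_1+E_2-E_3)$, where
\begin{align*}
E_1&=\int_0^T\!\!\int w_\xi\,\alpha_\xi\int V\,\partial_x|h_\xi|^2\,dx\,d\mu\,dt,\\
E_2&=\int_0^T\!\!\int w_\xi\,(1-\alpha_\xi)\int V_1\,\partial_x|h_\xi|^2\,dx\,d\mu\,dt,\\
E_3&=\int_0^T\!\!\int w_\xi\,\alpha_\xi\int V_2\,\partial_x|h_\xi|^2\,dx\,d\mu\,dt .
\end{align*}
These integrals converge absolutely, since $\|\partial_x|h_\xi|^2\|_2\lesssim L^{3/2}m_\xi$ by Bernstein's inequality.

\smallskip\noindent
{\bf Step 1:} the commutators. Let $\varepsilon_L(t)=(\int\|e_\xi(t)\|_2^2\,d\mu)^{1/2}$. By \eqref{win3},
\begin{equation}\label{eps}
L\varepsilon_L\lesssim\zeta_L+\zeta,\qquad\text{where}\quad
\zeta_L=L\|v\|_\infty\Big(\int\Phi_L(z)\|\Delta_zV_1\|_2^2\,dz\Big)^{1/2}.
\end{equation}
We have $\int_0^T\|v\|_\infty^4dt\lesssim T$ by \eqref{str}. Since $L\le T$, H\"older's inequality and \eqref{H2} give $\|\zeta_L\|_{L^{4/3}(0,T)}\lesssim T^{3/4}$. Formula \eqref{win3} also shows that $\varepsilon_L\le2\|V\|_\infty\|v\|_2$. Therefore
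\begin{equation}\label{eps2}
\int_0^T\varepsilon_L\,dt\lesssim\frac TL,\qquad\int_I\varepsilon_L\,dt\lesssim1 .
\end{equation}

\smallskip\noindent
{\bf Step 2:} choice of $L$ and estimate of $E_1$. Let
\[
r_L(t)=L^{-2}\int w_\xi^2\,\alpha_\xi^2\,\sigma_\xi^2\,d\mu .
\]
By \eqref{sumS} we have $r_L\lesssim1$, and by Lemma~\ref{lem:spread} we have $\sum_Lr_L(t)\lesssim\delta^{-1}$ for every $t$. The number of admissible values of $L$ is comparable to $\log T$. We can thus fix one of them such that
\[
\int_0^Tr_L\,(1+\zeta)\,dt\lesssim\frac T{\delta\log T}=T(\log T)^{-1/2}.
\]
From the Cauchy--Schwarz inequality in $\xi$, \eqref{eps} and H\"older's inequality in $t$, we get
\begin{align*}
\int_0^T\!\!\int|w_\xi|\,\alpha_\xi\sigma_\xi\|e_\xi\|_2\,d\mu\,dt
&\lesssim\int_0^Tr_L^{1/2}(\zeta_L+\zeta)\,dt\\
&\lesssim T^{3/4}\Big(\int_0^Tr_L^2\,dt\Big)^{1/4}+T^{1/2}\Big(\int_0^Tr_L\zeta\,dt\Big)^{1/2}\\
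&\lesssim T(\log T)^{-1/8}.
\end{align*}
We now apply Proposition~\ref{prop:one} to each $h_\xi$ and integrate against $|w_\xi|\,d\mu$. Since $\int|w_\xi|m_\xi\,d\mu\lesssim1$, $L\le T^{1/2}$ and $\kappa^{-2}=(\log T)^{1/16}$, we obtain
\[
|E_1|\lesssim\frac{\|V\|_{L^2([0,T]\times\R)}^2}{\log\log T}+T(\log T)^{-1/16}.
\]

\smallskip\noindent
{\bf Step 3:} estimate of $E_2$. We have $E_2=\int_0^T\!\int V_1\partial_xG\,dx\,dt$ with
\[
G=\int w_\xi(1-\alpha_\xi)|h_\xi|^2\,d\mu .
\]
Fix $I\subset[0,T]$ and set
\[
b_\xi=\|h_\xi\|_{S(I)},\qquad d_\xi=\|e_\xi\|_{L^1(I;L^2)},\qquad\beta_\xi=\sup_I\,(1-\alpha_\xi)=\frac\delta{\delta+\min_Im_\xi}.
\]
As $V$ is real, $\|h_\xi\|_2$ varies by at most $d_\xi$ on $I$. Together with the equation for $h_\xi$ and \eqref{H1}, this gives $b_\xi^2\lesssim\min_Im_\xi+d_\xi^2$, whence
\[
\beta_\xi b_\xi^2\lesssim\delta+d_\xi^2 .
\]
By Minkowski's inequality and \eqref{eps2}, $\int d_\xi^2\,d\mu\le(\int_I\varepsilon_L)^2\lesssim\int_I\varepsilon_L$.

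If $|\xi-\xi'|\ge3L$, the function $h_\xi\bar h_{\xi'}$ only has frequencies of size at least $L$. Thus \eqref{str} and \eqref{bil} imply
\[
\|h_\xi\bar h_{\xi'}\|_{L^2(I\times\R)}^2\lesssim b_\xi^2\,b_{\xi'}^2\big(\mathbf 1_{|\xi-\xi'|\le3L}+L^{-1}\big).
\]
Using $2|w_\xi w_{\xi'}|\le w_\xi^2+w_{\xi'}^2$, symmetry and \eqref{sumS}, we deduce
\[
\|G\|_{L^2(I\times\R)}^2\le\iint w_\xi^2\,\beta_{\xi'}\|h_\xi\bar h_{\xi'}\|_{L^2(I\times\R)}^2\,d\mu(\xi)\,d\mu(\xi')
\lesssim\delta+\int_I\varepsilon_L\,dt+\frac1L .
\]
We sum over a partition of $[0,T]$ and find $\|G\|_{L^2([0,T]\times\R)}^2\lesssim T(\delta+L^{-1})$.

Finally, $\widehat G$ is supported in $|\eta|\le2L$, where $|\eta|\lesssim L|e^{i\eta/L}-1|$. By \eqref{H2},
\[
|E_2|\lesssim L\,\|\Delta_{1/L}V_1\|_{L^2([0,T]\times\R)}\|G\|_{L^2([0,T]\times\R)}\lesssim T(\log T)^{-1/4}.
\]

\smallskip\noindent
{\bf Step 4:} estimate of $E_3$. We integrate by parts in $x$ and use the Cauchy--Schwarz inequality in $\xi$, then in $x$. By \eqref{win1} and \eqref{win2},
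\begin{align*}
T^k|E_3|&\le\int_0^T\!\!\int|\partial_xV_2|\,\big(\Phi_L*|v|^2\big)^{1/2}\Big(\int\xi^{2k}|h_\xi|^2d\mu\Big)^{1/2}dx\,dt\\
&\le\int_0^T\zeta\,\big(\|\partial_x^kv\|_2+kL\|v\|_2\big)\,dt .
\end{align*}
The term containing $kL$ is $O(kT^{3/2})$. The bounds on $E_1,E_2,E_3$ give \eqref{force}.
\end{proof}

\subsection{Growth of the $H^1$ norm}
For $v\in\mathcal C([0,\infty);H^1)$ we set
\[
\Lambda(T)=\sup_{0\le t\le T}\|\partial_xv(t)\|_2 .
\]
The function $\partial_xv$ solves \eqref{LS} with right hand side $-(\partial_xV)v$. When this term belongs to $L^1([0,T];L^2)$ and $V\in L^1([0,T];L^\infty)$, we therefore have
\begin{gather}
\|\partial_xv(T)\|_2^2-\|\partial_xv(0)\|_2^2=2\int_0^T\!\!\int\partial_xV\,p_1(v)\,dx\,dt,\label{work}\\
\Lambda(T)\le\Lambda(0)+\int_0^T\|\partial_xV\|_2\|v\|_\infty\,dt.\label{crude}
\end{gather}

\begin{prop}\label{prop:growth}
Let $v\in\mathcal C([0,\infty);H^1)$ solve \eqref{LS}. Assume that for every $I\subset[0,\infty)$ and every $T\ge1$,
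\[
\|v(0)\|_{H^1}+\|V\|_{L^1(I;L^\infty)}\le B,\qquad
\int_0^T\big(\|V_1\|_{H^1}^2+\|V_2\|_2^2+\zeta\big)\,dt\le BT .
\]
Then, for $T\ge16$,
\[
\Lambda(T)\le\frac{C\,T}{(\log\log T)^{1/2}}+4\int_0^T\zeta\,dt .
\]
\end{prop}

\begin{proof}
The mass is conserved, so $\|v\|_{S(I)}\lesssim1$. By \eqref{str} and the assumptions, the integral in \eqref{crude} is $O(T)$. It follows that $\Lambda(T)\lesssim T$, and that $\|\partial_xv\|_{S(I)}\lesssim T$ for $I\subset[0,T]$. Proposition~\ref{prop:force} thus applies with $k=1$, after increasing $B$. Let $L$ be the scale that it provides. By \eqref{bil},
\[
\|p_1(v)-\Phi_L*p_1(v)\|_{L^2(I\times\R)}\lesssim L^{-1/2}\big\||D|^{1/2}(\bar v\,\partial_xv)\big\|_{L^2(I\times\R)}\lesssim L^{-1/2}T .
\]
Hence we may replace $p_1(v)$ by $\Phi_L*p_1(v)$ in the contribution of $V_1$ to \eqref{work}, with an error $O(T^2L^{-1/2})=O(T^{15/8})$. The contribution of $V_2$ is at most $2\Lambda(T)\int_0^T\zeta$. By \eqref{force},
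\[
\|\partial_xv(T)\|_2^2\le\frac{C\,T^2}{\log\log T}+4\Lambda(T)\int_0^T\zeta\,dt .
\]
The right hand side increases with $T\ge16$, and $\Lambda(16)\lesssim1$. So the same bound holds for $\Lambda(T)^2$, and we conclude by solving this quadratic inequality.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

In this section $u$ solves \eqref{NLS} with $\|u_0\|_2^2\le M$, and
\[
\rho=|u|^2,\qquad V=a\rho+R*\rho .
\]
Constants may depend on $a,R,M$. For $T\ge1$ we set
\[
X(T)=\frac1T\int_0^T\|\rho\|_2^2\,dt .
\]
By \eqref{str} and \eqref{unit},
\begin{equation}\label{X}
X(T)\lesssim1,\qquad\int_0^T\|u\|_\infty^4\,dt\lesssim T,\qquad\|V\|_{L^2([0,T]\times\R)}^2\lesssim TX(T).
\end{equation}

\subsection{Bound on the density for $L^2$ data}
The following estimate is a long time, physical space version of \eqref{bil}.

\begin{prop}\label{prop:dens}
For $T\ge1$ and $y\in\R$,
\[
\Sigma(y):=\int_0^T\|\Delta_y\rho\|_2^2\,dt\lesssim|y|+y^2\,TX(T).
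\]
\end{prop}

\begin{proof}
Since $\Sigma$ is even, we take $y>0$. Let $r(t,x,y)=u(t,x+\frac y2)\,\bar u(t,x-\frac y2)$. Then
\[
\partial_tr=2i\,\partial_x\partial_yr+s,\qquad s=i\big(V(x+\tfrac y2)-V(x-\tfrac y2)\big)r .
\]
Consider
\[
\mathcal I(t,y)=\Im\iint_{x'<x}r(t,x,y)\,\bar r(t,x',y)\,dx\,dx',
\]
which satisfies $|\mathcal I|\le M^2$. The term $2i\partial_x\partial_yr$ contributes $-2\partial_y\int|r|^2dx$ to $\partial_t\mathcal I$. As $\int|r|^2dx=\|\rho\|_2^2-\frac12\|\Delta_y\rho\|_2^2$, we get
\[
\big|\partial_t\mathcal I-\partial_y\|\Delta_y\rho\|_2^2\big|\le2M\|s\|_{L^1_x}.
\]
Integration in $t$ and $y$ gives
\begin{equation}\label{KH}
\Sigma(y)\le2M^2y+2M\int_0^y\!\!\int_0^T\|s(t,\cdot,z)\|_1\,dt\,dz .
\end{equation}
To justify \eqref{KH}, one performs the computation on a mollification of $u$ in $x$. The mollified $Vu$ converges in $L^1([0,T];L^2)$, so the corresponding source converges to $s$ in $L^1_{t,x}$, uniformly in $z$. The left hand side converges because $u\in L^4([0,T]\times\R)$.

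Now $\|s(t,\cdot,z)\|_1\le\|\Delta_zV\|_2\|\rho\|_2\lesssim\|\Delta_z\rho\|_2\|\rho\|_2$. The finite quantity $\Sigma^*=\sup_{0\le z\le y}\Sigma(z)$ therefore satisfies
\[
\Sigma^*\lesssim y+y\,\big(\Sigma^*\,TX(T)\big)^{1/2},
\]
and the claim follows.
\end{proof}

\subsection{Bound on the density for $H^1$ data}

\begin{prop}\label{prop:dens1}
If $u_0\in H^1$, then $\int_0^T\|\partial_x\rho\|_2^2\,dt\lesssim T+\|\partial_xu_0\|_2$ for $T\ge1$.
\end{prop}

\begin{proof}
Call this integral $Q$. Corollary~\ref{cor:id} with $c=1$ and $v=u$, together with \eqref{Jbounds} and \eqref{X}, gives $\int_0^T\|\partial_xY\|_2^2\,dt\lesssim\Lambda(T)+T$. We have $\partial_x\rho=\tau(\partial_xY+Y^2)$, and \eqref{GN} gives $\|Y^2\|_2\le\|Y\|_1\|\partial_xY\|_2$. Since $\tau\le1+M$ and $\|Y\|_1\le M$, we obtain $Q\lesssim\Lambda(T)+T$. On the other hand, \eqref{crude} and \eqref{X} give $\Lambda(T)\lesssim\|\partial_xu_0\|_2+(QT)^{1/2}$. These two bounds imply the result.
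\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{main}}
We keep the notation of Section~\ref{sec:nonlin}. For (i), time translation and conservation of mass allow us to take $t_0=0$. We have to bound $X=X(T)$, and by \eqref{X} we may assume that $T$ is large in terms of $a,R,M$.

We first discard the high frequencies of $\rho$. If $|\eta|\ge N\ge1$, the mean value of $|e^{iy\eta}-1|^2$ over $y\in[0,1/N]$ is bounded below by an absolute constant. Proposition~\ref{prop:dens} thus gives
\[
\frac1T\int_0^T\!\!\int_{|\eta|\ge N}|\widehat\rho|^2\,d\eta\,dt\lesssim\frac1T+\frac X{N^2}.
\]
We fix $N=N(a,R,M)$ so large that the last term can be absorbed. Since $|\widehat\rho|\le M$, Plancherel's theorem shows that for every $\vartheta\in(0,1)$,
\begin{equation}\label{band}
X\lesssim\frac1T+\vartheta+\frac1T\int_0^T\!\!\int_{\vartheta\le|\eta|\le N}|\widehat\rho|^2\,d\eta\,dt .
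\end{equation}

Next we use Proposition~\ref{prop:force} with $k=0$, $v=u$, $V_1=V$ and $V_2=0$. Its assumptions follow from \eqref{unit}, \eqref{X} and Proposition~\ref{prop:dens}. As $\widehat{\Phi_L}$, $\Re\widehat R$ and $|\widehat\rho|^2$ are even,
\[
\int V\,\partial_x(\Phi_L*\rho)\,dx=\frac1{2\pi}\int\widehat{\Phi_L}(\eta)\;\eta\Im\widehat R(\eta)\,|\widehat\rho(\eta)|^2\,d\eta .
\]
By \eqref{gain} and $\widehat{\Phi_L}\ge0$, the integrand has a fixed sign. Moreover $L\ge T^{1/4}$, so $\widehat{\Phi_L}\ge\frac12$ on $[-N,N]$ for large $T$. Let
\[
g(\vartheta)=\min_{\vartheta\le|\eta|\le N}|\eta\Im\widehat R(\eta)|>0 .
\]
Combining \eqref{force}, \eqref{X} and \eqref{band}, we arrive at
\begin{equation}\label{final}
X\lesssim\frac1T+\vartheta+\frac1{g(\vartheta)}\Big(\frac X{\log\log T}+(\log T)^{-1/16}\Big).
\end{equation}
The constant depends only on $a,R,M$, and $X\lesssim1$. Letting $T\to\infty$ and then $\vartheta\to0$ proves \eqref{decay}.

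Under the additional assumption on $R$ we have $g(\vartheta)\gtrsim\vartheta^2$. We then choose $\vartheta=A(\log\log T)^{-1/2}$, with $A$ so large that the term containing $X$ on the right of \eqref{final} is absorbed. This gives $X\lesssim(\log\log T)^{-1/2}$.

We turn to (ii). By Proposition~\ref{prop:dens1} and \eqref{X}, we have $\int_0^T\|\rho\|_{H^1}^2dt\le CT$, and the same holds for $V$. Proposition~\ref{prop:growth} with $V_2=0$ gives the bound on $\|\partial_xu(T)\|_2$. Finally, by \eqref{GN} and (i),
\[
\frac1T\int_0^T\|u\|_\infty^4\,dt\le\frac1T\int_0^T\|\rho\|_2\|\partial_x\rho\|_2\,dt\le CX(T)^{1/2}\longrightarrow0 .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{mainlocal}}
After a reflection in $x$ and a multiplication of $u$ by a constant, we may assume that $\gamma=2$. This changes the value of $a$, and the assumption becomes $M:=\|u_0\|_2^2\le\varepsilon_0/2$. We take $\varepsilon_0\le1$. Below, the constants $C_1,C_2$ and those implicit in $\lesssim$ are absolute, while $C$ may depend on $a$ and $u_0$.

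\smallskip\noindent
{\bf Step 1:} the gauge transform. Let $\rho=|u|^2$ and, as in \cite{Kun,CD},
\[
\theta=\int_{-\infty}^x\rho,\qquad v=e^\theta u .
\]
Then $e^{2\theta}=1+2\int_{-\infty}^x|v|^2$. The map $u\mapsto v$ is therefore a bijection of $H^1$, which is Lipschitz on bounded sets together with its inverse. For a solution of \eqref{local} in $\mathcal C([0,T];H^1)$ we have $\partial_t\theta=-2\Im(\bar u\,\partial_xu)$, and the product rule gives, in $H^{-1}$,
\[
i\partial_tv+\partial_x^2v=e^\theta\big(i\partial_tu+\partial_x^2u+2(\partial_x\rho)u+\rho^2u\big).
\]
Hence $v$ solves \eqref{LS} with
\begin{equation}\label{gauged}
V=V_1+V_2,\qquad V_1=a\rho,\qquad V_2=-\rho^2,\qquad\rho=\frac{|v|^2}{1+2\int_{-\infty}^x|v|^2}.
\end{equation}
Conversely, if $v\in\mathcal C([0,T];H^1)$ solves \eqref{LS} with this real potential, the formula for $\partial_t\theta$ again holds, and $u$ solves \eqref{local}.

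\smallskip\noindent
{\bf Step 2:} global existence. The map $v\mapsto Vv$ is Lipschitz on bounded subsets of $H^1$. There is thus a unique maximal $H^1$ solution, and it is global unless $\|\partial_xv\|_2$ blows up. Its mass is $\frac12(e^{2M}-1)\lesssim M$, and $\rho\le|v|^2\le e\rho$.

Let $I$ be contained in the interval of existence, with $a^2|I|\le1$. By \eqref{str}, the norm $Z=\|v\|_{L^4(I;L^\infty)}$ satisfies
\[
Z\le C_1M^{1/2}\big(1+Z^2+Z^4\big).
\]
If $\varepsilon_0$ is small, a continuity argument gives $Z\le1$. Consequently
\begin{equation}\label{unitlocal}
\|v\|_{L^4(I;L^\infty)}+\|V\|_{L^1(I;L^\infty)}\le C\qquad\text{for every }I .
\end{equation}
From \eqref{gauged} and \eqref{GN} we get $\|(\partial_xV)v\|_2\lesssim(|a|\|v\|_\infty^2+\|v\|_\infty^4)\|\partial_xv\|_2$. By \eqref{work}, \eqref{unitlocal} and Gronwall's inequality, $v$ is global.

\smallskip\noindent
{\bf Step 3:} conclusion. Let $Q(T)=\int_0^T\|\partial_x\rho\|_2^2\,dt$. We apply Corollary~\ref{cor:id} to $v$ with $c=\frac12$. Then $Y=2\rho$, and $\int V\partial_xY\,dx=0$ because $V$ is a polynomial in $\rho$. Therefore
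\begin{equation}\label{Q}
8Q(T)=\J_{1/2}(v(0))-\J_{1/2}(v(T))\lesssim M^{1/2}\Lambda(T).
\end{equation}
By \eqref{GN} we also have $\zeta\lesssim\|\rho\|_\infty^{3/2}\|\partial_x\rho\|_2\le M^{1/2}\|\partial_x\rho\|_2^2$. Hence, for $\varepsilon_0$ small,
\begin{equation}\label{absorb}
\int_0^T\zeta\,dt\le C_2M\Lambda(T)\le\frac18\Lambda(T).
\end{equation}
Now \eqref{crude}, \eqref{unitlocal}, \eqref{Q} and \eqref{absorb} show that for $T\ge1$,
\[
\Lambda(T)\le\Lambda(0)+C\big(T\Lambda(T)\big)^{1/2}+\frac18\Lambda(T).
\]
Thus $\Lambda(T)$, $Q(T)$ and $\int_0^T\zeta$ are all at most $CT$. In addition, $\|\rho\|_2^2\le M\|v\|_\infty^2$ and $\|V_2\|_2^2\le M\|\rho\|_\infty^3\le M^2\|\partial_x\rho\|_2^2$. All the assumptions of Proposition~\ref{prop:growth} are therefore satisfied. Its conclusion, together with \eqref{absorb} and \eqref{Q}, gives
\[
\Lambda(T)+Q(T)\le\frac{C\,T}{(\log\log T)^{1/2}},\qquad T\ge16 .
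\]
Finally, \eqref{GN} implies $\|u\|_\infty^6\le M\|\partial_x\rho\|_2^2$ and $\|\partial_xu\|_2\le\|\partial_xv\|_2+\|\rho\|_\infty\|v\|_2\lesssim\|\partial_xv\|_2$. The theorem follows.\qed

\end{document}
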